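\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\AC}{\mathcal{AC}_\omega}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\asd}{\mathrm{asd}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{Second-Chern--Einstein almost-Kähler metrics\\ on all closed symplectic four-manifolds.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every closed symplectic four-manifold $(M,\omega)$ carries a smooth compatible almost-Kähler metric $g$ which is second-Chern--Einstein. Equivalently, the $J$-invariant part of its Ricci tensor satisfies $\Ric^+=fg$ for a function $f$. This function can be taken uniformly close to any sufficiently negative constant. We also determine the limits of these metrics: a compatible metric $g_0$ is a uniform limit of solutions with bounded first derivatives and with $f\to\lambda$ if and only if $\Ric^+(g_0)\geq\lambda g_0$. In higher dimensions, we solve $\Ric^+=\lambda g$ up to an arbitrarily small uniform error, for all sufficiently negative $\lambda$, on every closed symplectic manifold.
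\end{abstract}

\section{Introduction}

\subsection{Context: distinguished metrics on symplectic manifolds.}

Let $(M^{2m},\omega)$ be a closed symplectic manifold and let $\AC$ be its space of smooth compatible almost complex structures. Each $J\in\AC$ defines an almost-Kähler metric $g_J=\omega(\cdot,J\cdot)$. A basic problem, surveyed by Apostolov and Drăghici \cite{AD}, is to find out which of the curvature equations of Kähler geometry can be solved in $\AC$.

The Ricci tensor splits into a $J$-invariant part $\Ric^+$ and a $J$-anti-invariant part $\Ric^-$. The Einstein equation thus consists of two conditions,
\begin{equation}\label{eq:halves}
\Ric^-=0\qquad\text{and}\qquad\Ric^+=fg_J\ \text{ for some function } f.
\end{equation}
Goldberg's conjecture \cite{Gol} predicts that together they force $J$ to be integrable, and Sekigawa \cite{Sek} proved this when the scalar curvature is nonnegative. The first condition is the Euler--Lagrange equation of Blair and Ianuş \cite{BI}. This paper is about the second.

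In dimension four, the second condition is an Einstein equation for the Chern connection $\nabla$. Let $r=R^\nabla(\omega)$ be the second Chern--Ricci form, that is, the mean curvature of the Hermitian bundle $(TM,J)$. The metric is called \emph{second-Chern--Einstein} if $r$ is pointwise proportional to $\omega$. On an almost-Kähler four-manifold with Nijenhuis tensor $N_J$ one has
\begin{equation}\label{eq:second}
r(\cdot,J\cdot)=\Ric^++\tfrac14|N_J|^2g_J,
\end{equation}
see Barbaro and Lejmi \cite[Section 3]{BL}. So the metric is second-Chern--Einstein exactly when $\Ric^+=fg_J$.

For integrable $J$ this equation is very restrictive. Gauduchon and Ivanov \cite{GI} showed that a compact complex surface with a second-Chern--Einstein Hermitian metric is either conformally Kähler--Einstein or a Hopf surface; see \cite{ACS} for higher dimensions. Barbaro and Lejmi \cite{BL} studied the non-integrable case. Their structure theorem for locally conformally symplectic four-manifolds leaves the almost-Kähler solutions as one of its two alternatives.

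Existence results for almost-Kähler metrics with special Chern curvature have mostly relied on symmetry or on a nearby Kähler solution. Lejmi \cite{Lej} deformed solutions of the Einstein equation for the first Chern--Ricci form. Vernier \cite{Ver}, whose paper is our starting point, obtained constant Hermitian scalar curvature on symplectic smoothings of constant scalar curvature Kähler orbifolds with $A_1$ singularities. As in \cite{Ver}, we keep $\omega$ fixed, move $J$ by the exponential map, and correct an approximate solution. Our approximate solution needs no Kähler model, and it exists on every symplectic manifold.

\subsection{Statement of results.}

\begin{thm}\label{thm:main}
Every closed symplectic four-manifold $(M,\omega)$ admits a smooth compatible second-Chern--Einstein almost-Kähler metric. More precisely, there is $\lambda_0\in\R$ such that, for all $\lambda\leq\lambda_0$ and $\varepsilon>0$, some $J\in\AC$ satisfies
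\[
\Ric^+(g_J)=fg_J,\qquad\sup_M|f-\lambda|<\varepsilon.
\]
\end{thm}

There is no assumption on $c_1(M)$, on $[\omega]$ or on the topology of $M$. Theorem \ref{thm:main} follows from a more precise statement, applied to an arbitrary $J_0$.

\begin{thm}\label{thm:closure}
Let $(M,\omega)$ be a closed symplectic four-manifold, let $J_0\in\AC$ have metric $g_0$, and let $\lambda\in C^\infty(M)$. The following are equivalent.
\begin{enumerate}
\item $\Ric^+(g_0)\geq\lambda g_0$.
\item There is a sequence $J_k\in\AC$, bounded in $C^1$, with $\Ric^+(g_{J_k})=f_kg_{J_k}$, such that $J_k\to J_0$ and $f_k\to\lambda$ uniformly.
\end{enumerate}
In particular, second-Chern--Einstein structures are dense in $\AC$ for the $C^{0,\alpha}$ topology, for every $\alpha<1$.
\end{thm}

In higher dimensions we obtain an approximate version.

\begin{thm}\label{thm:higher}
Let $(M,\omega)$ be a closed symplectic manifold of dimension at least four. Suppose that $J_0\in\AC$ and $\lambda\in C^\infty(M)$ satisfy $\Ric^+(g_0)\geq\lambda g_0$. Then for every $\varepsilon>0$ there is $J\in\AC$ with
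\[
\sup_M|J-J_0|<\varepsilon,\qquad\sup_M|\Ric^+(g_J)-\lambda g_J|<\varepsilon.
\]
\end{thm}

\begin{rem}
We do not prove that $f$ can be made exactly constant, nor that our solutions can have constant Hermitian scalar curvature. Thus they are \emph{weak} second-Chern--Einstein metrics in the terminology of \cite{ACS,BL}, and Theorem \ref{thm:main} does not contain the theorem of \cite{Ver}. Goldberg's conjecture is not decided either, since $\Ric^-$ is very large in our construction.
\end{rem}

\subsection{Outline of the method.}

Let $u$ be a local function without critical points. We perturb $J$ by a wave of amplitude $\nu^{-1}$ and phase $\nu u$, which acts only on the complex tangent spaces of the level sets of $u$. The resulting curvature is of order $\nu$, but this leading term does not contribute to $\Ric^+$. After a smaller correction, the net effect on $\Ric^+$ is to subtract $a^2(du\otimes du)^+$, where the function $a$ is at our disposal. Finitely many waves subtract any positive definite $J$-invariant tensor.

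This step uses two classical ideas. One is Nash's decomposition of a metric into primitive metrics \cite{Nas}. The other is the backreaction of high-frequency gravitational waves, due to Isaacson \cite{Isa} and Choquet-Bruhat \cite{CB}. Theorem \ref{thm:closure} is an almost-Kähler analogue of Burnett's conjecture and its converse \cite{Bur,HL,Tou}. The principle that curvature can be lowered by $C^0$-small deformations is due to Lohkamp \cite{Loh}. For the Riemannian scalar curvature of almost-Kähler metrics, see Kim \cite{Kim} and Kim and Sung \cite{KS}.

It remains to pass to an exact smooth solution. In dimension four, the trace-free part of $\Ric^+$ is an underdetermined elliptic operator. However, the approximate solutions have unbounded curvature and the linearisation may have a cokernel. We therefore split the error in two. Its high frequencies are removed by a contraction argument whose constants depend only on a $C^1$ bound. The rest lies in a finite-dimensional space, and is cancelled by adjusting the amplitudes of the waves. Finally, the function $f$ is controlled by using that the first Chern--Ricci form is closed.

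\subsection{Examples and perspectives.}

An integrable solution is Kähler--Einstein. So our metrics are strictly almost-Kähler whenever $c_1(M)$ is not proportional to $[\omega]$. By Gompf's theorem \cite{Gom}, every finitely presented group is the fundamental group of a closed second-Chern--Einstein almost-Kähler four-manifold. Theorem \ref{thm:main} also applies to the symplectic smoothings of \cite{Ver}, with no hypothesis on the curvature or on the holomorphic vector fields of the orbifold.

If $g_0$ is a Kähler metric of positive Ricci curvature, Theorem \ref{thm:closure} gives solutions with $f$ arbitrarily close to a positive constant. This includes the one-point and two-point blow-ups of $\mathbb{CP}^2$, which have no Kähler--Einstein metric. Hence the hypothesis $\Ric^-=0$ cannot be dropped from Sekigawa's theorem.

Two questions remain: whether $f$ can be made constant, and whether Theorem \ref{thm:higher} has an exact version. In both cases the principal symbol fails to be surjective (see Lemma \ref{lem:symbol}), so the argument of Section \ref{sec:equation} does not apply.

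\subsection{Organisation of the paper.}

Section \ref{sec:prelim} collects the identities we need. Section \ref{sec:wave} computes the effect of one wave. In Section \ref{sec:approx} we build the approximate solutions and prove Theorem \ref{thm:higher}. Section \ref{sec:equation} produces exact solutions, and Section \ref{sec:limits} completes the proof of Theorem \ref{thm:closure}. The flat model is treated in the Annex.

\section{Almost-Kähler preliminaries.}\label{sec:prelim}

\subsection{Deforming a compatible structure.}

Let $J\in\AC$, let $g=g_J$, and let $D$ be the Levi-Civita connection. We use $g$ to identify vectors with covectors, and symmetric endomorphisms with symmetric $2$-tensors. We write $\alpha\odot\beta=\frac12(\alpha\otimes\beta+\beta\otimes\alpha)$ and $|S|^2=\tr S^2$. The $J$-invariant part of a symmetric endomorphism $S$ is $S^+=\frac12(S-JSJ)$.

Let $\Sigma_J$ be the bundle of symmetric endomorphisms which anticommute with $J$. They are trace-free. The map $h\mapsto Je^h$ identifies the smooth sections of $\Sigma_J$ with $\AC$, and the metric of $Je^h$ is $g(e^h\cdot,\cdot)$.

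The linearisation of the Ricci tensor at $g$, in a trace-free direction $h$, is
\begin{equation}\label{eq:lin}
\Ric'(h)_{ij}=\tfrac12\big(D^lD_ih_{jl}+D^lD_jh_{il}-D^lD_lh_{ij}\big).
\end{equation}
On $\Sigma_J$, the principal symbol of $h\mapsto\Ric'(h)^+$ is therefore $T\mapsto(\xi\odot T\xi)^+$.

\begin{lemma}\label{lem:symbol}
Let $\xi\neq0$ and $\cH=\{\xi,J\xi\}^\perp$. The image of $\Sigma_J$ under $T\mapsto(\xi\odot T\xi)^+$ is the space of $J$-invariant symmetric tensors which vanish on $\cH\times\cH$. In dimension four, this image is a complement of $\R g$ in the space of $J$-invariant symmetric tensors.
\end{lemma}

\begin{proof}
The elements of $\Sigma_J$ are the real parts of the complex symmetric bilinear forms, so $T\xi$ can be any vector. The tensors $(\xi\odot\theta)^+$ are the real parts of the Hermitian forms which vanish on $\cH\times\cH$. In dimension four, $\cH$ is a complex line. Vanishing on it is then one linear condition, which $g$ does not satisfy.
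\end{proof}

\subsection{The first Chern--Ricci form in dimension four.}

Here $\dim M=4$. The anti-self-dual forms are the $J$-invariant forms orthogonal to $\omega$. We write $\theta^{\asd(J)}$ for the anti-self-dual part of $\theta$ with respect to $g_J$.

Let $\rho=\Ric^+(J\cdot,\cdot)$. Let $\rho^\nabla$ be the first Chern--Ricci form, which is closed and represents $2\pi c_1(M)$. We use the standard identities
\[
\rho^\nabla(X,Y)=\rho(X,Y)+\tfrac12(D^*D\omega)(X,Y)-\tfrac14\tr(J\circ D_XJ\circ D_YJ),\qquad D_{JX}J=-JD_XJ,
\]
for which see \cite{AD}. The form $D^*D\omega$ is self-dual. Since $|\omega|^2=2$, its $J$-invariant part is $\frac12|D\omega|^2\omega$. Consequently
\begin{equation}\label{eq:chern}
\rho^\nabla=\rho+\beta+\varphi,
\end{equation}
where $\varphi$ is $J$-anti-invariant and $\beta=\beta(J)$ is the $J$-invariant form given by
\begin{equation}\label{eq:beta}
\beta(X,JX)=\tfrac14|D\omega|^2-\tfrac12|D_X\omega|^2=\tfrac12|D_Y\omega|^2.
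\end{equation}
Here $X$ and $Y$ are unit vectors with $Y\perp X,JX$. Thus $\beta$ is nonnegative, and it is quadratic in the first derivatives of $J$.

\begin{lemma}\label{lem:hodge}
Fix $J_0\in\AC$ and $1<p<\infty$. There is $C$ such that, for all $J$ sufficiently $C^0$-close to $J_0$ and all closed $2$-forms $\theta$,
\[
\|\theta\|_{L^p}\leq C\big(\|\theta^{\asd(J)}\|_{L^p}+|[\theta]|\big).
\]
\end{lemma}

\begin{proof}
Write $\theta$ as a $g_0$-harmonic form plus $d\alpha$, with $\alpha$ coexact. For $J=J_0$, the claim is the $L^p$ estimate for the elliptic operator $\alpha\mapsto(d^*\alpha,(d\alpha)^{\asd(J_0)})$. The general case follows because $|\theta^{\asd(J)}-\theta^{\asd(J_0)}|\leq C|J-J_0||\theta|$.
\end{proof}

\section{The Ricci curvature of a wave}\label{sec:wave}

In this section the dimension is arbitrary. Let $J\in\AC$ and let $u$ be a smooth function without critical points on an open set $U$. Put $\xi=\mathrm{grad}_gu$ and $\cH=\{\xi,J\xi\}^\perp$.

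A \emph{profile} is a smooth family $H(x,\tau)$ of sections of $\Sigma_J$, with $\tau\in\R/2\pi\Z$, which is compactly supported in $U$ and satisfies
\[
H\xi=0,\qquad\langle H\rangle=0.
\]
Here $\langle\cdot\rangle$ is the mean over $\tau$. A dot denotes $\partial_\tau$, and covariant derivatives of profiles are taken at fixed $\tau$. Note that $H$ kills $J\xi$ and preserves $\cH$.

Let $\Gamma=\pi_\cH\circ D_\xi J\circ\pi_\cH$, where $\pi_\cH$ is the orthogonal projection. This is a skew endomorphism of $\cH$ which anticommutes with $J$. \emph{In dimension four $\Gamma=0$}, because the skew endomorphisms of a complex line are multiples of $J$.

\begin{prop}\label{prop:wave}
For every profile $H$ there is a smooth periodic family $T(x,\tau)$ of sections of $\Sigma_J$, compactly supported in $U$, with the following property. Set
\[
h=\nu^{-1}H(x,\nu u(x))+\nu^{-2}T(x,\nu u(x)),\qquad J_\nu=Je^h.
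\]
Then, uniformly as $\nu\to\infty$ and with $\tau=\nu u$,
\begin{equation}\label{eq:wave}
\Ric^+(g_{J_\nu})=\Ric^+(g)-\tfrac14\langle|\dot H|^2\rangle(du\otimes du)^+-\tfrac12J(\dot H\Gamma+\Gamma\dot H)+O(\nu^{-1}).
\end{equation}
On the left, the invariant part is taken with respect to $J_\nu$.
\end{prop}

\begin{proof}
Let $T$ be arbitrary for the moment. Expressing the Levi-Civita connection of $g(e^h\cdot,\cdot)$ in terms of $D$ gives
\begin{equation}\label{eq:structure}
\Ric^+(g_{J_\nu})-\Ric^+(g)=\mathsf a(h)D^2h+\mathsf b(h)(Dh,Dh)+O(|h||\Ric(g)|).
\end{equation}
In a unitary frame, $\mathsf a$ and $\mathsf b$ are universal smooth functions of $h$, and $\mathsf a(0)D^2h=\Ric'(h)^+$.

\emph{Linear terms.} Differentiating $\dot H\xi=0$ gives $\dot H_{jl}D_i\xi^l+\xi^lD_i\dot H_{jl}=0$. Hence
\[
D^lD_i\big(\nu^{-1}H(x,\nu u)\big)_{jl}=\xi_i(\dv\dot H)_j+O(\nu^{-1}).
\]
By \eqref{eq:lin}, it follows that
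\[
\Ric'(h)=-\tfrac12|\xi|^2(\nu\ddot H+\ddot T)-\tfrac12(\dv\xi)\dot H-D_\xi\dot H+\xi\odot(\dv\dot H+\ddot T\xi)+O(\nu^{-1}).
\]
The first two terms lie in $\Sigma_J$, so they do not contribute to $\Ric'(h)^+$. Differentiating $\dot HJ+J\dot H=0$ gives
\[
(D_\xi\dot H)^+=\tfrac12J\big(\dot H\circ D_\xi J+D_\xi J\circ\dot H\big).
\]
The $\cH\times\cH$ block of this tensor is $Z:=\frac12J(\dot H\Gamma+\Gamma\dot H)$.

\emph{Nonlinear terms.} Up to $O(\nu^{-1})$, the remaining terms of \eqref{eq:structure} are
\[
(\mathsf a'(0)H)(\xi\otimes\xi\otimes\ddot H)+\mathsf b(0)(\xi\otimes\dot H,\xi\otimes\dot H).
\]
This is a universal algebraic expression in $\xi,H,\dot H,\ddot H$. It can therefore be computed on flat space, with $u$ linear, $H$ independent of $x$ and $T=0$. In that case $\Ric'(h)^+=0$, and the Annex shows that the expression equals $-\frac14|\dot H|^2(\xi\otimes\xi)^+$.

\emph{Choice of $T$.} We have shown that the left side of \eqref{eq:structure} equals
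\[
(\xi\odot\ddot T\xi)^++(\xi\odot\dv\dot H)^+-(D_\xi\dot H)^+-\tfrac14|\dot H|^2(\xi\otimes\xi)^++O(\nu^{-1}).
\]
So \eqref{eq:wave} holds provided that
\begin{equation}\label{eq:corrector}
(\xi\odot\ddot T\xi)^+=\tfrac14\big(|\dot H|^2-\langle|\dot H|^2\rangle\big)(\xi\otimes\xi)^+-(\xi\odot\dv\dot H)^++(D_\xi\dot H)^+-Z.
\end{equation}
The right side is $J$-invariant, vanishes on $\cH\times\cH$, and has zero mean in $\tau$. By Lemma \ref{lem:symbol} we may take for $\ddot T$ the pointwise solution of least norm. It is smooth, because the symbol has constant rank, and it has zero mean. We let $T$ be its periodic second primitive of zero mean.
\end{proof}

We need to know how the error depends on $J$. Fix a finite atlas. We say that a family of structures $J$, indexed by $\Lambda\geq1$ and possibly by other parameters, \emph{has frequency $\Lambda$} if its values stay in a fixed compact set of compatible structures and
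\[
|\partial^kJ|\leq C_k\Lambda^{k-1}\qquad\text{for all }k\geq1.
\]

\begin{lemma}\label{lem:quant}
Suppose that $J$ has frequency $\Lambda$. Suppose that $H(x,\tau)=F(x,J(x),\tau)$, where $F$ stays in a bounded set of smooth functions and has $x$-support in a fixed compact subset of $U$. Then, for $\nu\geq\Lambda$, the error in \eqref{eq:wave} is $O(\Lambda/\nu)$, the family $J_\nu$ has frequency $\nu$, and
\[
J_\nu=J+O(\nu^{-1}),\qquad\partial J_\nu=\partial J+du\otimes J\dot H+O(\nu^{-1}).
\]
\end{lemma}

\begin{proof}
The Christoffel symbols of $g$ are $O(1)$ and their first derivatives are $O(\Lambda)$. We have $\partial_x^kH=O(\Lambda^{k-1})$ for $k\geq1$. By \eqref{eq:corrector}, $T$ is affine in $\partial J$, with coefficients smooth in $(x,J,\tau)$. So $\partial_x^kT=O(\Lambda^k)$ for $k\geq0$. The same bounds hold for all $\tau$-derivatives of $H$ and $T$. This gives the statements about $J_\nu$.

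The terms neglected in the proof of Proposition \ref{prop:wave} are bounded by a constant times
\[
\nu^{-1}\big(1+|\Ric(g)|+|D^2H|+|D\dot T|+|DT|\big)+\nu^{-2}|D^2T|,
\]
which is $O(\Lambda/\nu)$.
\end{proof}

\section{The approximate solution}\label{sec:approx}

In this section and the next we fix $J_0$ and $\lambda$ such that
\[
G:=\Ric^+(g_0)-\lambda g_0
\]
is \emph{positive definite}.

\subsection{Decomposition of the defect.}

The following lemma is Nash's \cite{Nas}.

\begin{lemma}\label{lem:nash}
There are $c>0$ and functions $u_1,\dots,u_q$, without critical points on open sets $U_1,\dots,U_q$, such that every smooth symmetric tensor $t$ with $\sup|t|\leq c$ satisfies
\[
G-t=\sum_{i=1}^qa_i^2\,du_i\otimes du_i.
\]
Here $a_i$ is a smooth function of $(x,t(x))$, supported in a fixed compact subset of $U_i$. The number of $a_i$ which are nonzero at any one point is bounded in terms of $\dim M$ only. The sets $U_i$ can be taken to be balls.
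\end{lemma}

\begin{proof}
At a point $x$, choose a basis of $S^2T_x^*M$ consisting of squares of covectors. The sum of its elements is positive definite, so after a linear transformation we may assume that this sum is $G(x)$. Extend the covectors to differentials of functions. Near $x$ their squares still form a basis, and $G$ has positive coefficients in it.

Choose a finite refinement of the resulting cover by balls, with multiplicity at most $\dim M+1$. Take smooth functions $\chi_\alpha$ subordinate to it, with $\sum\chi_\alpha^2=1$. For $c$ small, the coefficients of $G-t$ are positive on the support of $\chi_\alpha$. The $a_i$ are their square roots multiplied by $\chi_\alpha$.
\end{proof}

\subsection{In dimension four.}

Let $E$ be the bundle of trace-free $J_0$-invariant symmetric tensors. We write structures as $J_0e^\mu$, with $\mu$ a section of $\Sigma_{J_0}$. From now on $\nabla\mu$ is taken with the Chern connection of $J_0$.

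\begin{prop}\label{prop:approx}
Let $\dim M=4$. There is a constant $C_*$, depending only on $J_0$ and on an upper bound for $|G|$, with the following property. Let $V\subset C^\infty(E)$ be any finite-dimensional subspace and let $V_c=\{t\in V:\sup|t|\leq c\}$. For all large $\nu$ there are structures $\hat J_{\nu,t}=J_0e^{\mu_{\nu,t}}$, depending continuously in $C^\infty$ on $t\in V_c$, such that
\begin{gather}
\Ric^+(g_{\hat J_{\nu,t}})=\lambda g_0+t+O(\nu^{-1}),\label{eq:app1}\\
\mu_{\nu,t}=O(\nu^{-1}),\qquad|\nabla\mu_{\nu,t}|\leq C_*,\qquad\nabla^k\mu_{\nu,t}=O(\nu^{q(k-1)})\quad(k\geq1).\label{eq:app2}
\end{gather}
The implied constants are uniform on $M\times V_c$, but may depend on $V$.
\end{prop}

\begin{proof}
On $U_i$, choose a vector field $Y_i$ in $\ker du_i$ which is everywhere independent of the Hamiltonian vector field $X_{u_i}$. For any compatible $J$ we have $\ker du_i=\R X_{u_i}\oplus\cH$, so $\pi_\cH Y_i\neq0$. Let $\sigma_i(x,J)$ be zero on $\cH^\perp$, and equal on $\cH$ to twice the reflection in the line $\R\,\pi_\cH Y_i$. Then $\sigma_i\in\Sigma_J$ and $|\sigma_i|^2=8$. The profile $H_i=a_i\sigma_i\sin\tau$ satisfies $\frac14\langle|\dot H_i|^2\rangle=a_i^2$.

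Starting from $J_0$, apply Proposition \ref{prop:wave} successively for $i=1,\dots,q$, with the function $u_i$, the profile $H_i$ and the frequency $\nu^i$. By Lemma \ref{lem:quant}, each step changes $J$ by $O(\nu^{-1})$ and has error $O(\nu^{-1})$. In particular, each $(du_i\otimes du_i)^+$ may be computed with $J_0$. Since $\Gamma=0$, the final structure satisfies
\[
\Ric^+=\Ric^+(g_0)-(G-t)^++O(\nu^{-1})=\lambda g_0+t+O(\nu^{-1}).
\]
It has frequency $\nu^q$, and
\[
|\nabla\mu_{\nu,t}|\leq C(J_0)\sum_i|a_i||du_i|+O(\nu^{-1}).
\]
Now $\sum a_i^2|du_i|^2=\tr_{g_0}G$, and the number of nonzero terms at each point is universally bounded. This gives $C_*$.
\end{proof}

\subsection{In higher dimensions.}

Here $\Gamma$ need not vanish, and the profile must be adapted to it.

\begin{lemma}\label{lem:polar}
Let $\Gamma$ be a skew endomorphism of a nonzero Hermitian space $(\cH,J)$ which anticommutes with $J$. There is a nonzero symmetric endomorphism $\sigma$ which anticommutes with both $J$ and $\Gamma$.
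\end{lemma}

\begin{proof}
If $\ker\Gamma\neq0$, take a reflection of a complex line in $\ker\Gamma$ and extend it by zero. Otherwise, let $v$ be an eigenvector of $\Gamma^2$. The span of $v,Jv,\Gamma v,J\Gamma v$ can be identified with the quaternions, so that $J$ is left multiplication by $\mathbf i$ and $\Gamma$ is a multiple of left multiplication by $\mathbf j$. Take $\sigma(z)=\mathbf kz\mathbf i$ on this span, and zero on its orthogonal complement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
After lowering $\lambda$ slightly, we may assume that $G>0$. Apply Lemma \ref{lem:nash} with $t=0$. It suffices to show that, for any $J\in\AC$, we can subtract one term $a^2(du\otimes du)^+$ from $\Ric^+$, with an arbitrarily small uniform error and an arbitrarily small uniform change of $J$.

Let $\delta>0$. By Lemma \ref{lem:polar} and continuity, we can cover the support of $a$ by finitely many open sets $W_1,W_2,\dots$ carrying sections $\sigma_j$ of $\Sigma_J$ with
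\[
\sigma_j\xi=0,\qquad|\sigma_j|^2=8,\qquad|\sigma_j\Gamma+\Gamma\sigma_j|\leq\delta.
\]
We may assume that this cover has multiplicity at most $2m+1$. Take $\psi_j\in C_c^\infty(W_j)$ with $\sum\psi_j^2=1$ on the support of $a$, and set
\[
H=a\sum_j\psi_j\sigma_j\,\frac{\sin j\tau}{j}.
\]
Then $\frac14\langle|\dot H|^2\rangle=a^2$ and $|\dot H\Gamma+\Gamma\dot H|\leq(2m+1)\delta\sup|a|$. We conclude by Proposition \ref{prop:wave}, taking first $\delta$ small and then $\nu$ large.
\end{proof}

\section{The equation}\label{sec:equation}

From now on $\dim M=4$. If $J=J_0e^\mu$, then $e^{-\mu/2}$ is a complex linear isometry from $(TM,g_0,J_0)$ to $(TM,g_J,J)$. Let $\cE(\mu)$ be the pullback by this isometry of the trace-free part of $\Ric^+(g_J)$. It is a section of $E$, and we must solve $\cE(\mu)=0$.

The Ricci tensor is linear in the second derivatives of the metric and quadratic in the first. So we can write
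\[
\cE(\mu)=\nabla^*\big(\cA(\mu)\nabla\mu\big)+\cB(\mu,\nabla\mu),
\]
where $\cA$ and $\cB$ are smooth fibre-preserving maps and $\cB$ is a polynomial of degree at most two in $\nabla\mu$. By \eqref{eq:app1} and \eqref{eq:app2},
\begin{equation}\label{eq:error}
\cE(\mu_{\nu,t})=t+e_{\nu,t},\qquad\sup|e_{\nu,t}|=O(\nu^{-1}).
\end{equation}

Fix an exponent $p>24q$, with $q$ as in Lemma \ref{lem:nash}. We write $\|\cdot\|_{k,p}$ for the $W^{k,p}$ norm and $\|\cdot\|_p$ for the $L^p$ norm. Since $p>4$, the space $W^{1,p}$ embeds in $C^0$, and $L^{p/2}$ embeds compactly in $W^{-1,p}$.

\subsection{Inverting the principal part on high frequencies.}

Let $L=\nabla^*\cA(0)\nabla$. Its symbol is the trace-free part of $T\mapsto(\xi\odot T\xi)^+$, which is onto $E$ by Lemma \ref{lem:symbol}. Hence $P=LL^*$ is a self-adjoint elliptic operator of order four, with positive definite symbol. Let $\Pi$ be the $L^2$-projection onto $\ker P$. Let $P^{-1}:W^{-1,p}\to W^{3,p}$ be the Green operator, so that $PP^{-1}=I-\Pi$.

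\begin{lemma}\label{lem:linear}
There is $C_0$ with the following property. For every $\eta>0$ there are a finite-dimensional space $V\subset C^\infty(E)$ and bounded operators $K:W^{-1,p}\to V$ and $Y:W^{-1,p}\to W^{3,p}$ such that $S=L^*Y$ satisfies $LS+K=I$ and
\[
\|Sz\|_{1,p}\leq C_0\|z\|_{-1,p},\qquad\|Sz\|_{1,p}\leq\eta\|z\|_{p/2},\qquad\|Sz\|_p\leq\eta\|z\|_{-1,p}.
\]
\end{lemma}

\begin{proof}
Take a finite partition of unity $\sum\psi_\alpha^2=1$, subordinate to charts in which $E$ is trivial. View each chart as an open subset of a torus, and let $F_{\alpha,j}$ be the Fejér operators there. The operators $K_j=\sum\psi_\alpha F_{\alpha,j}\psi_\alpha$ have finite rank and smooth range. They converge strongly to the identity on $W^{-1,p}$, and their adjoints converge strongly to the identity on the dual space. Put
\[
Y=P^{-1}(I-K_j),\qquad K=K_j+\Pi(I-K_j),
\]
and let $V$ be the range of $K$. Then $LS+K=I$.

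The first estimate holds for all $j$, by uniform boundedness. The second holds for large $j$ because $L^{p/2}\to W^{-1,p}$ is compact. The third holds for large $j$ because $L^*P^{-1}:W^{-1,p}\to L^p$ is compact and the adjoints of $I-K_j$ tend strongly to zero.
\end{proof}

\subsection{Estimates for the remaining terms.}

For $\mu=\mu_{\nu,t}$, write
\begin{equation}\label{eq:expand}
\cE(\mu+w)=t+e_{\nu,t}+Lw+Q_1(w)+Q_2(w),
\end{equation}
where
\begin{align*}
Q_1(w)&=\nabla^*\big[(\cA(\mu+w)-\cA(0))\nabla w+(\cA(\mu+w)-\cA(\mu))\nabla\mu\big],\\
Q_2(w)&=\cB(\mu+w,\nabla\mu+\nabla w)-\cB(\mu,\nabla\mu).
\end{align*}
Both vanish at $w=0$. They contain terms linear in $w$ whose coefficients are bounded but not small.

\begin{lemma}\label{lem:nonlinear}
There is $C_1$, depending only on $J_0$, $p$ and $C_*$, with the following property. Let $0<\delta\leq1$. Suppose that $\sup|\mu|\leq\delta$, $|\nabla\mu|\leq C_*$ and $\|w\|_{1,p},\|w'\|_{1,p}\leq\delta$. Then $v=w-w'$ satisfies
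\[
\|Q_1(w)-Q_1(w')\|_{-1,p}\leq C_1\big(\delta\|v\|_{1,p}+\|v\|_p\big),\qquad
\|Q_2(w)-Q_2(w')\|_{p/2}\leq C_1\|v\|_{1,p}.
\]
\end{lemma}

\begin{proof}
The difference $Q_1(w)-Q_1(w')$ is $\nabla^*$ of
\[
(\cA(\mu+w)-\cA(0))\nabla v+(\cA(\mu+w)-\cA(\mu+w'))(\nabla\mu+\nabla w').
\]
This is bounded pointwise by $C(\delta|\nabla v|+|v|+|v||\nabla w'|)$. With $n=1+|\nabla w|+|\nabla w'|$, we also have
\[
|Q_2(w)-Q_2(w')|\leq C(n|\nabla v|+n^2|v|).
\]
Both claims follow from Hölder's inequality and $\sup|v|\leq C\|v\|_{1,p}$.
\end{proof}

\subsection{Solving the nonlinear equation.}

\begin{prop}\label{prop:solve}
There is a choice of $V$ such that, for all large $\nu$, there are $t\in V_c$ and $y\in W^{3,p}(E)$ with
\[
\cE(\mu_{\nu,t}+L^*y)=0,\qquad\|y\|_{3,p}=O(\nu^{-1}).
\]
\end{prop}

\begin{proof}
Let $0<\delta\leq1$ and apply Lemma \ref{lem:linear} with $\eta=\delta^2$. Equip $W^{1,p}$ with the norm
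\[
\|w\|_*=\|w\|_{1,p}+\delta^{-1}\|w\|_p.
\]
For $t\in V_c$, define
\[
z_t(w)=e_{\nu,t}+Q_1(w)+Q_2(w),\qquad\Phi_t(w)=-Sz_t(w).
\]
Take $\nu$ large enough that $\sup|\mu_{\nu,t}|\leq\delta$. Let $\|w\|_*,\|w'\|_*\leq\delta$ and $v=w-w'$. By Lemma \ref{lem:nonlinear}, the difference of the terms $Q_1$ is at most $C_1\delta\|v\|_*$ in $W^{-1,p}$. The difference of the terms $Q_2$ is at most $C_1\|v\|_*$ in $L^{p/2}$. Lemma \ref{lem:linear} then gives
\[
\|\Phi_t(w)-\Phi_t(w')\|_{1,p}\leq(C_0C_1\delta+C_1\delta^2)\|v\|_*,\qquad
\|\Phi_t(w)-\Phi_t(w')\|_p\leq CC_1\delta^2\|v\|_*,
\]
where $C$ depends only on the embedding $L^{p/2}\subset W^{-1,p}$. Thus $\Phi_t$ has Lipschitz constant at most $C_2\delta$ for $\|\cdot\|_*$.

The constant $C_2$ is independent of $\delta$, because $C_*$ is independent of $V$. We now fix $\delta$ with $C_2\delta\leq\frac12$. This fixes $V$, $K$, $Y$ and $S$.

By \eqref{eq:error}, $\|\Phi_t(0)\|_*=O(\nu^{-1})$. For large $\nu$, the map $\Phi_t$ is therefore a contraction of the ball $\{\|w\|_*\leq\delta\}$. Its fixed point $w_t$ depends continuously on $t$, and
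\[
\|w_t\|_{1,p}=O(\nu^{-1}),\qquad\|z_t(w_t)\|_{-1,p}=O(\nu^{-1}),
\]
uniformly in $t\in V_c$.

Hence, for large $\nu$, the continuous map $t\mapsto-Kz_t(w_t)$ sends the compact convex set $V_c$ into itself. By Brouwer's theorem it has a fixed point $t$. Put $z=z_t(w_t)$. Then \eqref{eq:expand} gives
\[
\cE(\mu_{\nu,t}+w_t)=t+Lw_t+z=-Kz-LSz+z=0.
\]
Finally, $w_t=L^*y$ with $y=-Yz$.
\end{proof}

For the rest of this section we use the values of $t$ and $y$ given by Proposition \ref{prop:solve}, and we write
\[
\mu=\mu_{\nu,t},\qquad w=L^*y,\qquad\hat J=J_0e^\mu,\qquad J=J_0e^{\mu+w}.
\]

\subsection{Regularity.}

\begin{lemma}\label{lem:regular}
For large $\nu$, the section $w$ is smooth, and $\nabla^kw=O(\nu^{qk})$ for every $k$.
\end{lemma}

\begin{proof}
In a chart, the equation for $y$ has the form $\partial(A\,\partial^3y)=F$, with $A\in W^{1,p}$ and $F\in L^{p/2}$. Since $\mu+w$ is uniformly small, its symbol is close to that of $P$. So the system is strongly elliptic.

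We apply the interior $L^{p/2}$ estimates for systems with continuous coefficients to difference quotients of $y$ (see \cite[Chapter 6]{Mor}). Since $\partial A\,\partial^3y\in L^{p/2}$, this gives $y\in W^{4,p/2}$. As $p>8$, we obtain $y\in C^{3,\alpha}$. The equation is now a quasilinear elliptic system in nondivergence form with Hölder coefficients. Schauder estimates and bootstrapping show that $y$ is smooth.

For the bounds, we run the same argument at the scale $\ell=\nu^{-q}$. Fix $x_0$, write $x=x_0+\ell\tilde x$ with $|\tilde x|<1$, and let $y_1$ be the first-order Taylor polynomial of $y$ at $x_0$. Put $\tilde y=\ell^{-2}(y-y_1)$. In the variable $\tilde x$,
\[
\|\tilde y\|_{3,p}\leq C\big(\|y\|_{C^2}+\ell^{1-4/p}\|y\|_{3,p}\big)=O(\nu^{-1}),\qquad w=L^*y_1+\ell^2L^*\tilde y.
\]
By \eqref{eq:app2}, $\mu$ is bounded in every $C^k$ norm as a function of $\tilde x$. So are $L^*y_1$ and the coefficients of $\ell^2L^*$. After multiplication by $\ell^2$, the equation for $\tilde y$ thus has the form considered above, with all bounds independent of $\nu$ and $x_0$. All derivatives of $\tilde y$ are therefore bounded on $\{|\tilde x|<\frac12\}$, and $\nabla^kw=O(\ell^{-k})$.
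\end{proof}

So $J$ is smooth and $\Ric^+(g_J)=fg_J$, where $4f$ is the scalar curvature $s(g_J)$. By \eqref{eq:second}, the metric is second-Chern--Einstein.

\subsection{Estimation of the Einstein factor.}

We have not shown that $w$ is small in $C^2$, so the curvatures of $J$ and $\hat J$ cannot be compared directly. We use the first Chern--Ricci form instead.

\begin{prop}\label{prop:factor}
As $\nu\to\infty$, we have $\|w\|_{C^1}\to0$ and $\sup|f-\lambda|\to0$.
\end{prop}

\begin{proof}
We use the following fact: if tensors $\phi_\nu$ satisfy
\begin{equation}\label{eq:interp}
\|\phi_\nu\|_{p/2}=O(\nu^{-1}),\qquad\sup|\nabla\phi_\nu|=O(\nu^{3q}),
\end{equation}
then $\phi_\nu\to0$ uniformly. Indeed, if $|\phi_\nu|\geq\varepsilon$ at a point, then $|\phi_\nu|\geq\varepsilon/2$ on a ball of radius $c_\varepsilon\nu^{-3q}$. This gives $\|\phi_\nu\|_{p/2}\geq c'_\varepsilon\nu^{-24q/p}$, which is impossible for large $\nu$ since $p>24q$.

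By Proposition \ref{prop:solve} and Lemma \ref{lem:regular}, this applies to $\nabla w$. Hence $\|w\|_{C^1}\to0$, and $J$ and $\hat J$ are both bounded in $C^1$. Then \eqref{eq:beta} gives
\begin{equation}\label{eq:betadiff}
\|\beta(J)-\beta(\hat J)\|_p\leq C\|w\|_{1,p}=O(\nu^{-1}).
\end{equation}

By \eqref{eq:chern}, \eqref{eq:app1} and the equation for $J$, the forms $\rho^\nabla(\hat J)^{\asd(\hat J)}$ and $\rho^\nabla(J)^{\asd(J)}$ are uniformly bounded. More precisely, $t=-Kz=O(\nu^{-1})$, so
\[
\rho^\nabla(\hat J)^{\asd(\hat J)}=\beta(\hat J)^{\asd(\hat J)}+O(\nu^{-1}),\qquad
\rho^\nabla(J)^{\asd(J)}=\beta(J)^{\asd(J)}.
\]
By Lemma \ref{lem:hodge}, $\rho^\nabla(\hat J)$ is bounded in $L^p$.

The form $\theta=\rho^\nabla(J)-\rho^\nabla(\hat J)$ is exact, and
\[
\|\theta^{\asd(J)}\|_p\leq C\|\beta(J)-\beta(\hat J)\|_p+C\sup|w|\,\big(1+\|\rho^\nabla(\hat J)\|_p\big)+O(\nu^{-1})=O(\nu^{-1}).
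\]
A second application of Lemma \ref{lem:hodge} gives $\|\theta\|_p=O(\nu^{-1})$.

Wedging \eqref{eq:chern} with $\omega$ kills $\varphi$, and $\rho\wedge\omega=\frac s4\omega^2$. Therefore
\[
\tfrac14\big(s(g_J)-s(g_{\hat J})\big)\omega^2=\big(\theta-\beta(J)+\beta(\hat J)\big)\wedge\omega.
\]
With \eqref{eq:betadiff}, this shows that $s(g_J)-s(g_{\hat J})$ is $O(\nu^{-1})$ in $L^p$. Its gradient is $O(\nu^{3q})$, by \eqref{eq:app2} and Lemma \ref{lem:regular}. So it satisfies \eqref{eq:interp} and tends to zero uniformly. Finally, $s(g_{\hat J})=4\lambda+O(\nu^{-1})$ by \eqref{eq:app1}.
\end{proof}

\section{Limits of second-Chern--Einstein metrics.}\label{sec:limits}

\begin{proof}[Proof of Theorem \ref{thm:closure}]
Assume (1). For $k\geq1$, the tensor $\Ric^+(g_0)-(\lambda-\frac1k)g_0$ is positive definite, and it is bounded independently of $k$. Apply Sections \ref{sec:approx} and \ref{sec:equation} to it, with $\nu$ large depending on $k$. We obtain smooth solutions $J_k=J_0e^{\mu_k}$ with
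\[
\sup|\mu_k|\leq\tfrac1k,\qquad|\nabla\mu_k|\leq C_*+1,\qquad\sup|f_k-\lambda|\leq\tfrac2k.
\]
The constant $C_*$ does not depend on $k$. This proves (2).

Conversely, assume (2) and write $J_k=J_0e^{\mu_k}$. Then $\mu_k\to0$ uniformly, and $\nabla\mu_k$ is bounded and tends weakly to zero.

Take a local unitary frame for $J_0$ and transport it by $e^{-\mu_k/2}$. In this frame, the Chern connection form of $J_k$ is affine in $\nabla\mu_k$, with coefficients smooth in $(x,\mu_k)$. So it converges weakly to the connection form of $J_0$. Since $\rho^\nabla$ is a constant multiple of the differential of its trace, $\rho^\nabla(J_k)\to\rho^\nabla(J_0)$ as distributions. By \eqref{eq:chern} and Lemma \ref{lem:hodge}, the forms $\rho^\nabla(J_k)$ are bounded in $L^2$. Hence they converge weakly in $L^2$.

Let $X$ be a smooth vector field. Evaluate \eqref{eq:chern} on $(X,J_kX)$, which kills $\varphi$, and integrate against the common volume form $\omega^2/2$. We get
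\[
\lim_{k\to\infty}\int_M\big(f_k\,g_{J_k}(X,X)+\beta(J_k)(X,J_kX)\big)
=\int_M\big(\Ric^+(g_0)(X,X)+\beta(J_0)(X,J_0X)\big).
\]
By \eqref{eq:beta}, $\beta(J_k)(X,J_kX)$ is a convex quadratic polynomial in $\nabla\mu_k$, whose coefficients converge uniformly. Weak lower semicontinuity gives
\[
\liminf_{k\to\infty}\int_M\beta(J_k)(X,J_kX)\geq\int_M\beta(J_0)(X,J_0X).
\]
Therefore $\int_M\Ric^+(g_0)(X,X)\geq\int_M\lambda\,g_0(X,X)$ for every $X$, which is (1).

Condition (1) holds for any $J_0$ once $\lambda$ is a sufficiently negative constant. Uniform convergence with a $C^1$ bound implies convergence in $C^{0,\alpha}$. This proves the density statement, and also Theorem \ref{thm:main}.
\end{proof}

\section*{\textsc{Annex}: the plane wave.}

On flat $(\R^{2m},\omega,J)$, let $u$ be a linear function with $|du|=1$. Let $h(u)$ be a path in $\Sigma_J$ with $h\,\partial_u=0$. The metric of $J_h=Je^h$ is $du^2+\gamma(u)$, where $\gamma(u)$ is the flat metric defined by $e^{h(u)}$ on $\ker du$.

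Put $A=e^{-h}(e^h)'$, where the prime denotes $d/du$. The shape operator of the level sets is $\frac12A$, and $\tr A=(\tr h)'=0$. The Gauss, Codazzi and Riccati equations give
\[
\Ric=-\tfrac14\tr(A^2)\,du\otimes du-\tfrac12\,g_{J_h}(A'\cdot,\cdot).
\]
We have $J_h'=J_hA$, so $A$ anticommutes with $J_h$. Differentiating this relation gives
\[
A'J_h+J_hA'=-(AJ_hA+J_hA^2)=0.
\]
Thus the last term of $\Ric$ is $J_h$-anti-invariant, and
\[
\Ric^+=-\tfrac14\tr(A^2)\,(du\otimes du)^+.
\]
For $h=\nu^{-1}H(\nu u)$ we have $A=\dot H+O(\nu^{-1})$. Hence $\Ric^+=-\frac14|\dot H|^2(du\otimes du)^++O(\nu^{-1})$, as used in Proposition \ref{prop:wave}. The case $|du|\neq1$ follows by homogeneity.

\end{document}
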